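\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[Borg--Levinson theorem with missing data]{A multi-dimensional Borg--Levinson theorem with a positive proportion of the spectral data missing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many Dirichlet eigenvalues and normal derivatives of eigenfunctions two different potentials on a domain $\Omega$ can share, in dimensions $2\le n\le4$. If the potentials agree outside a set $D$, and their difference does not oscillate at the edge of $D$, the shared proportion is at most $|D|/|\Omega|$. The bound is attained on flat cylinders, and it gives a multi-dimensional version of the Gesztesy--Simon theorem. We also show that any set containing more than half of the data determines a piecewise analytic potential with convex inclusions. The normal derivatives are needed only on an arbitrary open piece of the boundary.
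\end{abstract}

\maketitle

\section{Introduction}

Nachman, Sylvester and Uhlmann \cite{NSU} and Novikov \cite{No} showed that the Dirichlet eigenvalues of $-\Delta+q$, together with the normal derivatives of the normalized eigenfunctions, determine $q$ on a bounded domain. In dimension $n\ge2$ these data are redundant. Isozaki \cite{Is} found that finitely many of them can be discarded, and Katchalov and Kurylev \cite{KK} proved the same on manifolds. Choulli and Stefanov \cite{CS} showed that the recovery from such incomplete data, and even from asymptotic data, is H\"older stable. For later work in this direction see \cite{KKS,MM}, and for data on a part of the boundary see \cite{KMO}. Feizmohammadi and Krupchyk \cite{FKr} allow certain infinite sets of eigenpairs to be absent, under geometric conditions on an interior observation set. In all of these results the missing data have density zero.

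In dimension one there is a quantitative theory. By the theorems of Hochstadt and Lieberman \cite{HL} and of Gesztesy and Simon \cite{GS}, knowing the potential on a fraction of the interval allows one to drop a corresponding fraction of the spectral data. See \cite{FKi} for a version with normal derivatives. The classical proofs count the zeros of a scalar entire function, and no such function is available when $n\ge2$.

In this paper we prove a theorem of this type in dimensions $2\le n\le 4$, with length replaced by volume; see Theorems~\ref{T1} and~\ref{T2}. The missing data may form an arbitrary set of the allowed size, and their proportion may be as close to one as we like if the unknown region is small. In Theorem~\ref{T3} no region is prescribed, and the threshold is $1/2$. To our knowledge, these are the first Borg--Levinson theorems in dimension $n\ge2$ which allow an arbitrary set of positive density to be missing.

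The difficulty is that every retained eigenfunction may be exponentially small on the unknown region. This happens for whispering gallery modes in a ball, and high frequency asymptotics then see nothing. We work instead with the span of the retained eigenfunctions, and give it a norm which only sees the unknown region. The operator $-h^2\Delta+h^2q+1$ is far from normal on this space, but its determinant does not depend on the norm. Comparing the product of its eigenvalues with the product of its singular values replaces Jensen's formula.

A shared eigenvalue is a real interior transmission eigenvalue of the unknown region. The Weyl laws for those in \cite{Ro,PV,NN} require a regular boundary and a contrast that is nondegenerate on all of it. Here the contrast may change sign along the boundary and vanish there to infinite order. The use of its sign near the boundary is familiar from that subject, see \cite{Sy}. We also use the dimension argument of Li \cite{Li} and Colding and Minicozzi \cite{CM}. The threshold $1/2$ comes from a volume comparison in the spirit of Schiffer's argument for obstacles \cite{LP}.

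We do not obtain the theorem for all pairs of bounded potentials. The non-oscillation condition (H3) below is used in an essential way, and we do not know whether it can be removed. The restriction $n\le4$ enters only through the volume estimate \eqref{vol}.

\section{Main Results}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary $\Gamma$, and let $\Gamma_0\subset\Gamma$ be open and nonempty. For real $q\in L^\infty(\Omega)$, let $A(q)=-\Delta+q$ with the Dirichlet condition. Set $c_n=(2\pi)^{-n}|B(0,1)|$, so that $A(q)$ has asymptotically $c_n|\Omega|\lambda^{n/2}$ eigenvalues below $\lambda$.

Fix real $q_1,q_2\in L^\infty(\Omega)$ and write $q=q_1-q_2$. By \emph{common spectral data} we mean numbers $\mu_1\le\mu_2\le\dots$ and two orthonormal families $\{\tilde\phi_k\}$, $\{\phi_k\}$, not assumed to be complete, such that
\[
A(q_1)\tilde\phi_k=\mu_k\tilde\phi_k,\qquad A(q_2)\phi_k=\mu_k\phi_k,\qquad \partial_\nu\tilde\phi_k=\partial_\nu\phi_k\ \text{ on }\Gamma_0 .
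\]
Their \emph{density} is
\[
\kappa=\liminf_{\lambda\to\infty}\frac{N(\lambda)}{c_n|\Omega|\lambda^{n/2}},\qquad N(\lambda)=\#\{k:\mu_k\le\lambda\}.
\]
If the $k$-th eigenvalues and normal derivatives of the two operators agree for all $k$ in a set $S\subset\mathbb N$, then $\kappa$ is the lower density of $S$. Our definition does not require the indices to match.

Let $D\subset\overline\Omega$ be a compact set with nonempty interior, whose edge $\Sigma=\partial D\cap\Omega$ is compact. Call $x\in\Sigma$ \emph{regular} if, near $x$, the set $\Sigma$ is covered by the boundaries of finitely many smooth compact domains contained in $D\cap\Omega$. We consider the following conditions.
\begin{itemize}
\item[(H1)] $q=0$ in $\Omega\setminus D$, and each component of $\Omega\setminus D$ contains the intersection of $\Omega$ with a ball centered on $\Gamma_0$.
\item[(H2)] All but finitely many points of $\Sigma$ are regular.
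\item[(H3)] There is a compact set $Z\subset\Sigma$ of zero $(n-1)$-dimensional Hausdorff measure with the following property. Each point of $\Sigma\setminus Z$ has a neighborhood $V$ in which $q$ does not change sign, and $|q|$ is bounded away from zero on compact subsets of $V\cap\operatorname{int}D$.
\end{itemize}
The sign in (H3) may vary along $\Sigma$, and $q$ may tend to zero at $\Sigma$ at any rate. Nothing is assumed about $q$ away from $\Sigma$, or about $q_2$, beyond boundedness.

\begin{theorem}[Volume bound]\label{T1}
Let $2\le n\le4$ and assume {\rm(H1)--(H3)}. Then any common spectral data satisfy
\[
\kappa\le |D|/|\Omega| .
\]
\end{theorem}

The next theorem is the resulting analogue of the Gesztesy--Simon theorem.

\begin{theorem}[Uniqueness]\label{T2}
Let $\Gamma$ be connected. Suppose that $q_1=q_2$ outside a compact set $E\subset\Omega$, with $\Omega\setminus E$ connected, and that one of the following holds.
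\begin{itemize}
\item[(a)] $n=2$, and the graph of $q$ is a subanalytic subset of $\R^3$.
\item[(b)] $2\le n\le4$, and $q$ is a finite sum $\sum f_jb_j$. Here $f_j$ is real analytic in $\Omega$, and $b_j$ is bounded, continuous and positive in $G_j$, and zero elsewhere. The $G_j\Subset\Omega$ are distinct open sets, each bounded by a compact connected real analytic hypersurface.
\end{itemize}
If there are common spectral data with $\kappa>|E|/|\Omega|$, then $q_1=q_2$.
\end{theorem}

Case (a) covers piecewise analytic potentials in the plane, with corners and cusps allowed. In (b), the $b_j$ may be characteristic functions or $C^\infty$ bump functions, and the $G_j$ are unknown and may overlap.

When the inclusions are convex, the threshold does not depend on their size or position.

\begin{theorem}[Half of the data]\label{T3}
Let $2\le n\le4$ and let $\Gamma$ be connected. Let $\mathcal P$ be the linear span of the functions $f\,\mathbf 1_G$, where $f$ is real analytic in $\Omega$ and $G\Subset\Omega$ is a convex domain with real analytic boundary of positive curvature. If $q_1-q_2\in\mathcal P$ and there are common spectral data with $\kappa>1/2$, then $q_1=q_2$.
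\end{theorem}

The space $\mathcal P$ is dense in $L^2(\Omega)$, and the two potentials may contain an arbitrary common bounded background.

Theorem~\ref{T1} and its proof apply equally to smooth bounded domains in the flat cylinder $\mathbb T^{n-1}\times\R$. There the bound is attained.

\begin{theorem}[Sharpness]\label{T4}
Let $\Omega=\mathbb T^{n-1}\times(0,1)$, $\Gamma_0=\Gamma$, and $D=\mathbb T^{n-1}\times[0,1/\ell]$, where $\ell\ge2$ is an integer. There are potentials satisfying {\rm(H1)--(H3)} which have common spectral data with $\kappa=1/\ell=|D|/|\Omega|$.
\end{theorem}

We do not know whether the bound is attained for some domain in $\R^n$.

\section{Preliminaries}

Assume (H1). After adding a constant to both potentials, we may suppose that $q_1,q_2\ge0$. We write $\|\cdot\|_E$ for the norm of $L^2(E)$, and omit the subscript when $E=\Omega$. For small $h>0$ set
\[
P=h^2A(q_2)+1,\qquad \tilde P=h^2A(q_1)+1,\qquad X=\operatorname{span}\{\phi_k:\mu_k\le h^{-2}\}.
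\]
Then $P$ maps $X$ onto itself. For $y=\sum a_k\phi_k\in X$, put $\tilde y=\sum a_k\tilde\phi_k$. By unique continuation from $\Gamma_0$, we have $\tilde\phi_k=\phi_k$ in $\Omega\setminus D$. Since both families are orthonormal,
\begin{equation}\label{tilde}
\tilde y=y\ \text{ in }\Omega\setminus D,\qquad \|\tilde y\|_D=\|y\|_D,\qquad \tilde P\tilde y=\widetilde{Py}.
\end{equation}

We recall four standard estimates. The first is the spectral inequality of Jerison and Lebeau \cite{JL}: there is $C_0>0$ such that
\begin{equation}\label{spec}
\|y\|\le e^{C_0/h}\|y\|_D,\qquad y\in X,\quad 0<h\le1 .
\end{equation}
For a bounded potential it follows from \cite[Theorem~1]{BuM}, which allows a Lipschitz density. Indeed, let $v\in C^1(\overline\Omega)$ be the positive solution of $(-\Delta+q_2)v=0$ with $v|_\Gamma=1$. Then the $\phi_k/v$ are Dirichlet eigenfunctions of $-v^{-2}\operatorname{div}v^2\nabla$.

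Second, integration by parts gives, for real Lipschitz $\theta$ and $y\in X$,
\begin{equation}\label{energy}
\|h\nabla(\theta y)\|^2+\|\theta y\|^2\le\|\theta Py\|\,\|\theta y\|+\|hy\nabla\theta\|^2 .
\end{equation}

Third, let $\psi$ be smooth near a compact set $W\subset\Omega$. Suppose that on $W$
\begin{equation}\label{sub}
|\nabla\psi|\ge4,\qquad \psi''(\xi,\xi)+\psi''(\nabla\psi,\nabla\psi)<0\quad\text{if }\xi\perp\nabla\psi,\ |\xi|\le|\nabla\psi| .
\end{equation}
Then $-\psi$ satisfies H\"ormander's subellipticity condition for the symbol $|\xi|^2+1$. The Carleman estimate \cite[Section~7.2]{Zw}, which absorbs the term $h^2q_2$, reads
\begin{equation}\label{carl}
h^{1/2}\|e^{-\psi/h}v\|\le C\|e^{-\psi/h}Pv\|
\end{equation}
for small $h$ and for $v\in H^2$ supported in $W$.

Fourth, there is $\vartheta\in(0,1)$, independent of $h$ and of small $r$, such that for concentric balls $B_{r/2}\subset B_{2r}\subset B_{6r}\subset\Omega$,
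\begin{equation}\label{three}
\|y\|_{B_{2r}}\le C_r\big(\|y\|_{B_{r/2}}+\|Py\|_{B_{6r}}\big)^{\vartheta}\big(\|y\|_{B_{6r}}+\|Py\|_{B_{6r}}\big)^{1-\vartheta}.
\end{equation}
To see this, note that on any ball $B\subset\Omega$ we can write
\begin{equation}\label{split}
y=z+y',\qquad Pz=0\ \text{ in }B,\qquad y'\in H^1_0(B),\qquad\|y'\|_B\le\|Py\|_B .
\end{equation}
The function $e^{is/h}z(x)$ is annihilated by $-\Delta_{x,s}+q_2$, which does not depend on $h$. Now apply the three-ball inequality \cite{ARRV} for that operator.

The next lemma uses the argument of \cite{Li,CM}. Throughout, $C_n$ denotes constants depending only on $n$.

\begin{lemma}\label{Li}
Let $B(x,2r)\subset\Omega$ and $s\ge1$. There are at most $C_ns^{n-1}$ linear functionals on $X$ such that every $y\in X$ annihilated by them satisfies
\[
\|y\|_{B(x,r)}\le e^{-s}\|y\|_{B(x,2r)}+2\|Py\|_{B(x,2r)} .
\]
\end{lemma}

\begin{proof}
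By \eqref{split}, it is enough to treat solutions of $Pz=0$ in $B(x,2r)$. For these $|z|^2$ is subharmonic. This is all we use, so we may rescale to $x=0$, $r=1$.

Take a $k$-dimensional space of solutions and a fixed basis of it. Let $\mathcal G_\rho$ be the Gram matrix of that basis in $L^2(B_\rho)$. Let $1\le\rho<\rho+\delta\le2$, and let $z_1,\dots,z_k$ be an orthonormal basis of the space in $L^2(B_{\rho+\delta})$. The sum $\sum|z_i(x)|^2$ is the maximum of $|z(x)|^2$ over unit vectors $z$. By the mean value inequality it is at most $C_n(\rho+\delta-|x|)^{-n}$. Its integral over $B_\rho$ is therefore at most $C_n\delta^{1-n}$, and the arithmetic-geometric mean inequality gives
\[
\det\mathcal G_\rho/\det\mathcal G_{\rho+\delta}\le(C_n\delta^{1-n}/k)^k .
\]
Choose $m=\lceil2s\rceil$, $\delta=1/m$ and $k=\lceil eC_nm^{n-1}\rceil$. After $m$ steps we get $\det\mathcal G_1\le e^{-km}\det\mathcal G_2$. Apply this to the first $k$ singular vectors of the compact restriction map from solutions in $L^2(B_2)$ to $L^2(B_1)$. The $k$-th singular value is then at most $e^{-m/2}\le e^{-s}$. The required functionals are the inner products of $z$ with those vectors.
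\end{proof}

\section{Proof of the volume bound}

Fix $\eps>0$. We first build a norm on $X$ which sees only $D$ and a set of volume $O(\eps)$ around it. Put $L=C_0+1$.

Around each non-regular point $x_0\in\Sigma$ take the ball $G=\overline{B(x_0,\rho)}$, and set
\[
\psi=\tau\Big(t-\frac{t^2}{8T}\Big),\qquad t=\log\frac{|x-x_0|}{\rho},\qquad T=\frac14\log\frac1\rho,\qquad\tau=\frac{L+1}{T}.
\]
We use $\psi$ for $-1\le t\le2T$, so that $|x-x_0|\le\sqrt\rho$. There $|\nabla\psi|\ge\tau/(2\sqrt\rho)$ and $\psi_{tt}<0$, which gives \eqref{sub} for small $\rho$. Moreover, $\psi$ reaches the value $L+1$, and
\begin{equation}\label{slope}
\psi\le(\tau/\rho)\operatorname{dist}(x,G)\qquad\text{for }0\le t\le 2T.
\end{equation}
Choose $\rho$ so small that the balls $B(x_0,\sqrt\rho)$ have closures in $\Omega$ and total volume at most $\eps/2$, and that their number times $\tau^{n-1}$ is at most $\eps$. Let $D'$ be the union of $D$ and the balls $G$. Let $\Sigma'=\partial D'\cap\Omega$, and let $\Sigma'_\delta$ denote the $\delta$-neighborhood of $\Sigma'$.

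The part of $\Sigma$ outside the interiors of these balls is compact and regular. It is therefore covered by the boundaries of finitely many smooth compact domains $G\subset D\cap\Omega$. For each of them, let $d$ be the signed distance to $\partial G$, positive outside $G$, and set
\[
\psi=\Lambda(d-\beta d^2),\qquad |d|\le2(L+1)/\Lambda .
\]
Fix $\beta$ larger than the norm of $d''$ near $\partial G$. For large $\Lambda$, condition \eqref{sub} holds and $\psi$ reaches the value $L+1$.

Denote all these domains and weights, including the balls, by $G_i$ and $\psi_i$, $1\le i\le I$. Put $O_i=\{0<\psi_i<L\}$. Taking $\Lambda$ large, we have
\[
\Sigma'\subset\bigcup_i\partial G_i,\qquad |D'|\le|D|+\eps,\qquad \sum_{i\ge1}|O_i|\le\eps .
\]
With $O_0=\operatorname{int}D'$ and $\psi_0=0$, define a Hilbert norm on $X$ by
\[
\|y\|_*^2=\sum_{i=0}^I\|e^{-\psi_i/h}y\|_{O_i}^2 .
\]
From now on $C$ and $c$ are positive constants which may depend on $\eps$, but not on $h$ or $y$.

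Let $\psi_i^\flat$ equal $0$ on $G_i$, $\psi_i$ on $O_i$, and $L$ elsewhere. Set $\Psi=0$ on $D'$ and $\Psi=\min_{i\ge1}\psi_i^\flat$ outside $D'$. This function is Lipschitz, say with constant $M$, and it is locally constant near $\Gamma$. Put $\omega=e^{-\Psi/h}$. The set $\{\Psi=L\}$ is negligible by \eqref{spec}. Together with \eqref{energy}, this gives
\begin{equation}\label{equiv}
C^{-1}\|y\|_*\le\|\omega y\|\le C\|y\|_*,\qquad\|\omega h\nabla y\|\le C(\|y\|_*+\|Py\|_*),\qquad y\in X .
\end{equation}

Let $\nu(t)$ be the number of singular values $\sigma_j\le t$ of $P$ on $(X,\|\cdot\|_*)$. Equivalently, $\nu(t)$ is the largest dimension of a subspace on which $\|Py\|_*\le t\|y\|_*$. The eigenvalues $1+h^2\mu_k$ of $P$ on $X$ lie in $[1,2]$, and their product equals $\prod\sigma_j$. Hence
\begin{equation}\label{jensen}
\int_1^2N\Big(\frac{t-1}{h^2}\Big)\frac{dt}t=\sum_{\mu_k\le h^{-2}}\log\frac2{1+h^2\mu_k}=\sum_j\log\frac2{\sigma_j}\le\int_0^2\nu(t)\frac{dt}t .
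\end{equation}

We estimate $\nu(t)$ in three ranges of $t$, always in the same way. We impose a number of linear conditions on $y\in X$, and show that they are incompatible with
\begin{equation}\label{small}
\|y\|_*=1,\qquad\|Py\|_*\le t .
\end{equation}
Then $\nu(t)$ is at most the number of conditions. Put $\gamma=1/(8n)$.

\begin{lemma}\label{weyl}
For $0<t\le2$ and small $h$,
\[
\nu(t)\le h^{-n}\Big(c_n(|D|+\eps)(t-1)_+^{n/2}+C_n\eps t^2+Ch^\gamma\Big).
\]
\end{lemma}

\begin{proof}
Let $y$ satisfy \eqref{small}. Divide space into cubes $Q$ of side $h^{1/2}$, with centers $x_Q$. Choose $\chi_Q\in C_0^\infty(Q)$ with $0\le\chi_Q\le1$, equal to one at distance at least $h^{3/4}$ from $\partial Q$, and with $|\partial^\alpha\chi_Q|\le Ch^{-3|\alpha|/4}$. For every pair $(i,Q)$ with $Q\subset O_i$, set $v_{iQ}=\chi_Qe^{-\psi_i/h}y$.

Each $\partial O_i$ lies in finitely many smooth compact hypersurfaces. So the part of $O_i$ where none of the corresponding $\chi_Q$ equals one is covered by $O(h^{1/4-n-n\gamma})=O(h^{1/8-n})$ disjoint cubes of side $h^{1+\gamma}$. Require that $y$, extended by zero outside $\Omega$, have mean zero on each of these small cubes. The weight $\omega$ varies by a bounded factor on each of them. By the Poincar\'e inequality and \eqref{equiv},
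\begin{equation}\label{mass}
\sum_{i,Q}\|v_{iQ}\|^2\ge1-Ch^{2\gamma}.
\end{equation}

Next, $e^{-\psi_i/h}Pe^{\psi_i/h}=p_i(x,-ih\nabla)+O(h)$, where
\[
p_i(x,\xi)=|\xi|^2-|\nabla\psi_i|^2+1-2i\,\xi\cdot\nabla\psi_i .
\]
By \eqref{equiv}, freezing the coefficients at $x_Q$ costs $O(h^{1/2})$, and commuting with $\chi_Q$ costs $O(h^{1/4})$. Thus
\begin{equation}\label{frozen}
\Big(\sum_{i,Q}\|p_i(x_Q,-ih\nabla)v_{iQ}\|^2\Big)^{1/2}\le t+Ch^{1/4}.
\end{equation}
Expand $v_{iQ}$ on $Q$ in the exponentials $e^{ix\cdot\xi/h}$, $\xi\in2\pi h^{1/2}\mathbb Z^n$. Require that the coefficients with $|p_i(x_Q,\xi)|\le t+h^\gamma$ vanish. By \eqref{mass}, the left side of \eqref{frozen} is then at least $t+h^\gamma-Ch^{2\gamma}$. This is a contradiction for small $h$.

It remains to count the conditions of the second kind. Put $s=t+2h^\gamma\le3$. Comparing lattice points with volume, we find that $O_i$ contributes at most
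\[
(2\pi h)^{-n}|O_i|\sup_{x\in O_i}\big|\{\xi:|p_i(x,\xi)|\le s\}\big|
\]
of them. For $i=0$ this is $c_nh^{-n}|D'|(s-1)_+^{n/2}$. For $i\ge1$, let $a=|\nabla\psi_i(x)|\ge4$. The component of $\xi$ along $\nabla\psi_i$ is at most $s/(2a)$ in modulus. For each value of it, the squared length of the orthogonal component lies in an interval of length $2s$ contained in $[a^2/2,2a^2]$. Since $n\le4$,
\begin{equation}\label{vol}
\big|\{\xi:|p_i(x,\xi)|\le s\}\big|\le C_ns^2a^{n-4}\le C_ns^2 .
\end{equation}
Summing over $i$ proves the lemma.
\end{proof}

Very small singular values can only be produced at the edge of $D'$, as the next lemma shows.

\begin{lemma}\label{edge}
For $y\in X$ and small $h$,
\[
\|y\|_*\le Ch^{-1/2}\big(\|y\|_{\Sigma'_h}+\|Py\|_*\big).
\]
\end{lemma}

\begin{proof}
Use \eqref{energy} with $\theta=\min(1,\operatorname{dist}(\cdot,\Sigma')/h)$ on $D'$ and $\theta=0$ elsewhere. This gives
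\begin{equation}\label{inD}
\|y\|_{D'}\le C\big(\|y\|_{\Sigma'_h}+\|Py\|_*\big).
\end{equation}
For $i\ge1$, apply \eqref{carl} with the weight $\psi_i$ to $\chi y$, where $\chi=1$ on $O_i$. We let $\chi$ drop to zero inside $G_i$ at depth between $2h$ and $3h$, and outside $G_i$, independently of $h$, in $\{L<\psi_i<L+1\}$. On the support of $\chi$ we have $e^{-\psi_i/h}\le C\omega$. By \eqref{energy} in $G_i$, the inner part of the commutator $[P,\chi]y$ contributes at most $C(\|y\|_{D'}+\|Py\|_{D'})$. By \eqref{equiv}, the outer part contributes at most $Ch(\|y\|_*+\|Py\|_*)$. Summing over $i$,
\[
\|y\|_*\le Ch^{-1/2}\big(\|y\|_{D'}+\|Py\|_*\big)+Ch^{1/2}\|y\|_* .
\]
Absorb the last term and use \eqref{inD}.
\end{proof}

\begin{lemma}\label{meso}
For small $h$, we have $\nu\big(\exp(-h^{-\gamma/2})\big)\le Ch^{1-n}$.
\end{lemma}

\begin{proof}
Let $s=h^{-\gamma/2}$ and $r=sh/(8M)$, and let $y$ satisfy \eqref{small} with $t=e^{-s}$. Cover $\Sigma'_h$ by $O(r^{1-n})$ balls of radius $r$ centered on $\Sigma'$, whose doubles have bounded overlap. On each double, $\omega\ge e^{-s/4}$. Impose the conditions of Lemma~\ref{Li} for each ball. There are $O(r^{1-n}s^{n-1})=O(h^{1-n})$ of them, and they give $\|y\|_{\Sigma'_h}\le Ce^{-3s/4}$. This contradicts Lemma~\ref{edge}.
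\end{proof}

The last lemma is the main one. It is the only place where we use the second potential.

\begin{lemma}\label{sign}
For every $\eta>0$ and all sufficiently small $h$,
\[
\nu(e^{-\eta/h})\le C_n\eps h^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $y$ satisfy \eqref{small} with $t=e^{-\eta/h}$, and put $u=Py$. The constants below may also depend on $\eta$.

\emph{Step 1: the exceptional set.} Let $Z'$ be the union of $Z\cap\Sigma'$ and the spheres $\partial B(x_0,\rho)$. We can cover $Z'$ by finitely many balls $B(x_l,r_l/2)$, with $B(x_l,2r_l)\subset\Omega$, and find numbers $a_l$ such that
\[
\Psi\le a_l\ \text{ on }B(x_l,2r_l),\qquad0<a_l\le\eta/2,\qquad\sum_la_l^{n-1}\le C_n\eps .
\]
For $Z\cap\Sigma'$, take $a_l=2Mr_l$ and use that $Z$ has measure zero. For a sphere, take $C_n(\rho/r)^{n-1}$ balls of a small radius $r_l=r$ centered on it. By \eqref{slope} we may take $a_l=2\tau r/\rho$, so the sphere contributes $C_n\tau^{n-1}$ to the sum.

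Impose the conditions of Lemma~\ref{Li} on each $B(x_l,r_l)$, with $s=2a_l/h$. Their number is at most $C_n\eps h^{1-n}$. Let $U=\bigcup B(x_l,r_l)$ and $U'=\bigcup B(x_l,r_l/2)$. Then
\begin{equation}\label{U}
\|y\|_U\le Ce^{-c/h}.
\end{equation}
We will show that no further conditions are needed.

\emph{Step 2: the interior of $D'$.} For $\delta>0$, use \eqref{energy} with
\[
\theta=\exp\big(\min(\operatorname{dist}(\cdot,\Sigma'),\delta)/2h\big)-1\quad\text{on }D',\qquad\theta=0\quad\text{elsewhere}.
\]
Since $h|\nabla\theta|\le(\theta+1)/2$, we get $\|\theta y\|\le C(e^{\delta/2h}\|u\|_{D'}+\|y\|_{D'})$. Hence, for small $h$,
\begin{equation}\label{agmon}
\|y\|_{D'\setminus\Sigma'_\delta}\le C\big(e^{-\eta/h}+e^{-\delta/2h}\big).
\end{equation}

\emph{Step 3: use of the sign.} The compact set $\Sigma'\setminus U'$ consists of regular points of $\Sigma\setminus Z$. By (H3), it splits into two disjoint compact sets according to the sign of $q$. Choose neighborhoods $V_\pm\Subset\Omega$ of these sets, with disjoint closures, such that $\pm q\ge0$ in $V_\pm$. Choose a real $\chi\in C_0^\infty(\Omega)$ with $|\chi|\le1$ and $\chi=\pm1$ on $V_\pm$.

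The compact set $K=D'\setminus(V_+\cup V_-)$ meets $\Sigma'$ only inside $U'$. So for small $\delta$, a neighborhood of $K$ in $\overline\Omega$ lies in $U\cup(D'\setminus\Sigma'_\delta)$. From \eqref{U}, \eqref{agmon} and \eqref{energy} we obtain
\begin{equation}\label{K}
\|y\|_K+\|h\nabla y\|_K\le Ce^{-c/h}.
\end{equation}

Let $w=\tilde y-y$. By \eqref{tilde}, both $w$ and $\tilde u-u$ vanish outside $D$, and
\[
\|w\|\le2,\qquad\|\tilde u-u\|\le2e^{-\eta/h}.
\]
Moreover, $w\in H^2\cap H^1_0(\Omega)$ and
\begin{equation}\label{weq}
Pw=\tilde u-u-h^2q\tilde y,\qquad\tilde Pw=\tilde u-u-h^2qy .
\end{equation}
Pair the first equation with $\chi y$:
\[
h^2\langle q\tilde y,\chi y\rangle=\langle\tilde u-u,\chi y\rangle-\langle w,\chi u-h^2[\Delta,\chi]y\rangle .
\]
All the integrals are over $D$, where $\nabla\chi$ vanishes outside $K$. By \eqref{K}, $|\langle q\tilde y,\chi y\rangle|\le Ce^{-c/h}$. Since $\tilde P\ge1$, the second equation in \eqref{weq} gives
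\begin{equation}\label{wsmall}
\|w\|\le2e^{-\eta/h}+h^2\|qy\| .
\end{equation}
Finally, $\chi q=|q|$ outside $K$. Therefore
\begin{align*}
\int|q||y|^2&\le|\langle q\tilde y,\chi y\rangle|+\|w\|\,\|qy\|+2\int_K|q||y|^2\\
&\le Ce^{-c/h}+h^2\|q\|_{L^\infty}\int|q||y|^2 .
\end{align*}
We conclude that, for some fixed $c_1\in(0,\eta]$,
\begin{equation}\label{qy}
\big\||q|^{1/2}y\big\|\le Ce^{-c_1/h}.
\end{equation}

\emph{Step 4: back to the edge.} Let $x\in\Sigma'\setminus U'$. It lies on the boundary of some $G_i\subset D$. Let $x'$ be the point at distance $r$ from $x$ on the inner normal of $G_i$. We take $r$ small, and such that $7Mr\le\vartheta c_1/4$. This is possible because $c_1$ is already fixed and $\vartheta$ does not depend on $r$.

By (H3), $|q|$ is bounded below on $B(x',r/2)$. On $B(x',6r)$ we have $\omega\ge e^{-7Mr/h}$. Now \eqref{qy} and \eqref{three} give
\[
\|y\|_{B(x,r)}\le\|y\|_{B(x',2r)}\le Ce^{-\vartheta c_1/2h}e^{7Mr/h}\le Ce^{-\vartheta c_1/4h}.
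\]
Finitely many of the balls $B(x,r)$, together with $U$, cover $\Sigma'_h$ for small $h$. Thus $\|y\|_{\Sigma'_h}\le Ce^{-c/h}$, which contradicts Lemma~\ref{edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{spec},
\[
\|y\|_*\le C\|y\|\le C\|Py\|\le Ce^{C_0/h}\|Py\|_* .
\]
So $\nu(t)=0$ for $t<e^{-L/h}$ when $h$ is small. Split the last integral in \eqref{jensen} at $t=e^{-\eta/h}$ and at $t=\exp(-h^{-\gamma/2})$. Apply Lemmas~\ref{sign}, \ref{meso} and~\ref{weyl} to the three parts, in that order. With $\mathcal I=\int_1^2(t-1)^{n/2}\,dt/t$, we get
\[
h^n\int_1^2N\Big(\frac{t-1}{h^2}\Big)\frac{dt}t\le C_nL\eps+C\eta+c_n(|D|+\eps)\,\mathcal I+C_n\eps+Ch^{\gamma/2},
\]
where $C$ does not depend on $\eta$. By Fatou's lemma, the lower limit of the left side as $h\to0$ is at least $\kappa c_n|\Omega|\,\mathcal I$. Let $h\to0$, then $\eta\to0$, and finally $\eps\to0$. Since $L$ does not depend on $\eps$, we obtain $\kappa|\Omega|\le|D|$.
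\end{proof}

\begin{remark}
Without norming constants, that is, if the two families are only assumed to be linearly independent, the proof gives $\kappa\le2|D|/|\Omega|$. One uses the norm $(\|y\|_*^2+\|\tilde y\|_*^2)^{1/2}$ in place of the middle identity in \eqref{tilde}. The conditions in Lemmas~\ref{weyl} and~\ref{meso} are imposed on both $y$ and $\tilde y$, which doubles their number. In Lemma~\ref{sign}, the smallness of $\tilde y$ follows from that of $y$ by \eqref{wsmall} and \eqref{qy}.
\end{remark}

\section{Proof of the uniqueness results}

Here $\Gamma$ is connected. For a compact set $F\subset\Omega$, let $\widehat F$ be the complement in $\Omega$ of the component of $\Omega\setminus F$ adjacent to $\Gamma$. If $q$ vanishes outside $F$, then $D=\widehat F$ satisfies (H1).

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $q\ne0$. We find a set $D$ with $|D|\le|E|$ which satisfies (H1)--(H3). This contradicts Theorem~\ref{T1}.

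(a) Take a finite subanalytic stratification \cite{BiM} such that, on each two-dimensional stratum, $q$ is continuous and is either positive, negative or zero. Let $F$ be the closure of the union of the two-dimensional strata on which $q\ne0$, and let $D=\widehat F$. Then $F\subset E$, and $D\subset E$ because $\Omega\setminus E$ is connected. Apart from finitely many points, $\Sigma$ consists of analytic arcs, with $\Omega\setminus D$ on one side and a stratum where $q\ne0$ on the other. This gives (H2) and (H3).

(b) Discard the terms with $f_j=0$. Let $F=\bigcup\overline G_j$ and $D=\widehat F$. Then $\Sigma\subset\bigcup\partial G_j$, so all points of $\Sigma$ are regular. Let $Z$ consist of the points of $\Sigma$ which lie on two of the $\partial G_j$, and of the points of $\Sigma\cap\partial G_j$ at which the first normal derivative of $f_j$ that is not identically zero on $\partial G_j$ vanishes. (The order of this derivative may be zero.) By analyticity, $Z$ is compact and has measure zero. Near a point of $\Sigma\setminus Z$ we have $D=\overline G_j$ and $q=f_jb_j$ for a single $j$, and $f_j$ has no zeros in $G_j$. This gives (H3), and shows that $\Sigma\setminus Z\subset E$.

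Removing a closed set of zero $(n-1)$-dimensional measure does not disconnect a domain. So $\Omega\setminus(E\cup Z)$ is connected. It misses $\Sigma$ and contains points near $\Gamma$, hence it misses $D$. Thus $|D|\le|E|$.
\end{proof}

Theorem~\ref{T1} says that there cannot be more common eigenfunctions than fit into $D$. For Theorem~\ref{T3} we also show that they must fit into the complement of $D$. For $x\in\Omega$ and $\xi\ne0$, let $I(x,\xi)$ be the chord of $\Omega$ through $x$ in the direction $\xi$.

\begin{lemma}\label{xray}
Let $D\subset\Omega$ be compact and satisfy {\rm(H1)}. Suppose that $\int_{I(x,\xi)}q\ne0$ for almost all $(x,\xi)\in D\times\R^n$. Then $\kappa\le1-|D|/|\Omega|$.
\end{lemma}

\begin{proof}
All sums below are over $\mu_k\le h^{-2}$. Let
\[
m_h(x,\xi)=(2\pi)^{-n}\sum|\langle\phi_k,g_{x,\xi}\rangle|^2,\qquad g_{x,\xi}(x')=(\pi h)^{-n/4}e^{i(x'-x)\cdot\xi/h-|x'-x|^2/2h}.
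\]
Then $\int m_h=h^nN(h^{-2})$, and Bessel's inequality gives $0\le m_h\le(2\pi)^{-n}$. Let $m$ be a weak-$*$ limit of $m_h$ along a sequence $h\to0$. Since $\|h\nabla\phi_k\|\le1$, no mass is lost, and $\int m\ge\kappa c_n|\Omega|$. The usual properties of semiclassical measures \cite[Chapter~5]{Zw} show that $m$ vanishes outside $\Omega\times\{|\xi|\le1\}$, that $\xi\cdot\partial_xm=0$ in $\Omega\times\R^n$, and that
\begin{equation}\label{limit}
h^n\sum\langle b\phi_k,\operatorname{Op}_h(a)\phi_k\rangle\longrightarrow\int b\,a\,m
\end{equation}
for real $a\in C_0^\infty(\Omega\times\R^n)$ and smooth $b$. Here $\operatorname{Op}_h$ is the left quantization. The heat kernel bound gives $h^n\sum|\phi_k(x)|^2\le C$. By approximation in $L^2$, \eqref{limit} therefore holds for $b=q$ as well.

The function $w_k=\tilde\phi_k-\phi_k$ is supported in $D$, and $(-\Delta+q_1-\mu_k)w_k=-q\phi_k$. For $w\in H^2$ supported in $D$, the identity
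\[
\operatorname{Re}\big\langle(-\Delta-\mu)w,\;x\cdot\nabla w+\tfrac n2w\big\rangle=\|\nabla w\|^2
\]
implies $\sqrt\mu\,\|w\|\le C\|(\Delta+\mu)w\|$ for $\mu\ge0$. Hence $\|w_k\|\le C(1+\mu_k)^{-1/2}$.

Suppose that $\xi\cdot\partial_xa=0$ for $x$ near $D$. Then $(-\Delta+q_1-\mu_k)\operatorname{Op}_h(a)\phi_k$ is bounded in $L^2(D)$, uniformly in $h$ and $k$. Integrating by parts, we get
\[
|\langle q\phi_k,\operatorname{Op}_h(a)\phi_k\rangle|\le C(1+\mu_k)^{-1/2}.
\]
Since $h^n\sum(1+\mu_k)^{-1/2}\to0$, it follows from \eqref{limit} that $\int qam=0$.

Almost every chord is transversal to $\Gamma$ at both ends. We may take for $a$ any smooth function of the chord and of $|\xi|$, compactly supported near such a chord and away from $\xi=0$, multiplied by a cutoff in $x$ equal to one near $D$. Since $m$ is constant along chords, we obtain
\[
m(x,\xi)\int_{I(x,\xi)}q=0\quad\text{almost everywhere}.
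\]
So $m=0$ over $D$, and $\kappa c_n|\Omega|\le\int m\le c_n|\Omega\setminus D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $q\ne0$, and write $q=\sum f_j\mathbf 1_{G_j}$ with distinct $G_j$ and $f_j\ne0$. Let $D$ be as in the proof of Theorem~\ref{T2}(b). Theorem~\ref{T1} gives $\kappa\le|D|/|\Omega|$. If the hypothesis of Lemma~\ref{xray} holds, then also $\kappa\le1-|D|/|\Omega|$. This gives $\kappa\le1/2$, a contradiction. It remains to check that hypothesis.

Fix a direction $\xi$. Let $K_j\subset\xi^\perp$ be the projection of $G_j$, and let $T_j(z)$ be the integral of $f_j\mathbf 1_{G_j}$ over the line $z+\R\xi$. The function $T_j$ is analytic in $K_j$. Because the curvature is positive, the Morse lemma shows that near a point of $\partial K_j$,
\[
T_j=\sqrt{\varrho}\;g\quad\text{in }K_j,
\]
where $\varrho$ is an analytic defining function of $K_j$, and $g$ is analytic across $\partial K_j$.

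For almost every $\xi$, the following two statements hold. First, no $T_j$ vanishes identically, because the Fourier transform of $f_j\mathbf 1_{G_j}$ is entire and not zero. Second, for $i\ne j$, the set $\partial K_i\cap\partial K_j$ has zero $(n-2)$-dimensional measure (it is empty if $n=2$). This follows because the support functions of the $G_j$ are analytic and distinct.

Fix such a $\xi$, and a nonempty set $J$ of indices for which the convex set $K_J=\bigcap_{j\in J}K_j$ is nonempty. We claim that $\sum_{j\in J}T_j\ne0$ almost everywhere in $K_J$. If not, this analytic function vanishes on all of $K_J$. Take a point of $\partial K_J$ which lies on $\partial K_j$ for exactly one $j\in J$. The other terms of the sum are analytic near that point, so $\sqrt\varrho\,g$ is the restriction of an analytic function $g_1$. The identity $\varrho g^2=g_1^2$ forces $g=0$, by the parity of the order of vanishing on $\{\varrho=0\}$. Then $T_j=0$, which is false. The claim follows.

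Almost every chord through a point of $D$ meets some $G_j$. The integral of $q$ over it is $\sum_{j\in J}T_j$, where $J$ is the set of inclusions that it meets. The claim therefore verifies the hypothesis of Lemma~\ref{xray}.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

We use the classical one-dimensional transformation which changes a single norming constant \cite{PT}. Write $s=x_n$ and $e_m(s)=\sin(m\ell\pi s)$. On $[0,1/\ell]$ set
\[
F(s)=1+\int_0^se_1^2,\qquad I_m(s)=\int_0^se_1e_m,\qquad q_1=-2(\log F)'',\qquad\tilde e_m=e_m-\frac{e_1I_m}{F}.
\]
Direct differentiation gives
\[
-\tilde e_m''+q_1\tilde e_m=(m\ell\pi)^2\tilde e_m,\qquad\tilde e_m^2=e_m^2-(I_m^2/F)' .
\]
For $m\ge2$, both $e_1$ and $I_m$ vanish at $s=0$ and at $s=1/\ell$. So $\tilde e_m$ and $e_m$ have the same Cauchy data at these points, and the same norm in $L^2(0,1/\ell)$.

On $(1/\ell,1]$ put $q_1=0$ and $\tilde e_m=e_m$, and let $q_2=0$. For $m\ge2$, the functions $\tilde e_m$ and $e_m$ are Dirichlet eigenfunctions on $(0,1)$ for $q_1$ and $q_2$. They have equal eigenvalues, equal norms, and equal derivatives at both endpoints. Multiplying them by an orthonormal basis of eigenfunctions of $\mathbb T^{n-1}$ and normalizing, we obtain common spectral data on $\Omega$.

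Up to $O(\lambda^{(n-1)/2})$, their counting function is that of the Dirichlet Laplacian on $D$. Hence $\kappa=1/\ell$. Conditions (H1) and (H2) are clear. Finally, $q_1=-4e_1e_1'/F+2e_1^4/F^2$ is positive for $s$ slightly less than $1/\ell$, so (H3) holds. \qed

\end{document}
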